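\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\sm}{\setminus}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\cl}{cl}
\newcommand{\claim}[1]{\begin{minipage}[c]{0.8\textwidth}\em #1\end{minipage}}

\title{Uncountable connectivity in infinite matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Tutte's linking theorem holds in every matroid, provided that the connectivity between the two given sets is finite or at least the continuum. Under the generalised continuum hypothesis the connectivity can even be preserved as a cardinal, whenever it is finite or of uncountable cofinality. In tame matroids we preserve every cardinal other than $\aleph_0$, without any set-theoretic hypothesis.
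\end{abstract}

\section{Introduction}

Proofs about infinite matroids tend to break down at limit steps. The union of an increasing sequence of independent sets may be dependent, and the intersection of a decreasing sequence of spanning sets may fail to span. The first cannot happen in a \emph{finitary} matroid, one without infinite circuits. The second cannot happen in the dual of such a matroid, which is called \emph{co-finitary}. As a result, a number of theorems on finite matroids have been extended to just these two classes, and Tutte's linking theorem is among them. We shall prove it for arbitrary matroids, with an assumption on the value of the connectivity in place of an assumption on the matroid.

Bruhn and Wollan~\cite{BW} measure connectivity as follows. Let $(U,W)$ be a partition of the ground set $E$ of a matroid $M$. Call $F$ a \emph{surplus set} for $(U,W)$ if there are bases $B_U$ of $M|U$ and $B_W$ of $M|W$ such that $F\subseteq B_U\cup B_W$ and $(B_U\cup B_W)\sm F$ is a basis of $M$. They show that either all surplus sets have the same finite size or all of them are infinite, and they let $\kappa_M(U)$ be this size or $\infty$. In a finite matroid this is the familiar number $r(U)+r(W)-r(E)$. For disjoint $X,Y\subseteq E$ one puts
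\[
\kappa_M(X,Y):=\min\{\kappa_M(U):X\subseteq U\subseteq E\sm Y\}.
\]

\begin{theorem}[Tutte~\cite{Tutte}]\label{thm:tutte}
For any disjoint sets $X,Y$ of elements of a finite matroid $M$, some minor $N$ of $M$ with ground set $X\cup Y$ satisfies $\kappa_N(X,Y)=\kappa_M(X,Y)$.
\end{theorem}

\begin{theorem}[Bruhn and Wollan~\cite{BW}]\label{thm:BW}
The same is true if $M$ is finitary or co-finitary.
\end{theorem}

Bruhn and Wollan conjectured that no assumption on $M$ is needed. We know of no published extension of their theorem; the recent study of connectivity by Ehatamm, Nelson and Rivera Oma\~na~\cite{ENR} still records it for these two classes.

Our approach is to distinguish between the infinite values of $\kappa$. Let $\lambda_M(U)$ be the least \emph{cardinality} of a surplus set for $(U,E\sm U)$, and put
\[
\lambda_M(X,Y):=\min\{\lambda_M(U):X\subseteq U\subseteq E\sm Y\}.
\]
Thus $\kappa$ arises from $\lambda$ by writing $\infty$ for every infinite cardinal.

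\begin{theorem}\label{thm:all}
Let $X,Y$ be disjoint sets of elements of an arbitrary matroid $M$. If $\lambda_M(X,Y)$ is finite or at least $2^{\aleph_0}$, then some minor $N$ of $M$ with ground set $X\cup Y$ satisfies $\kappa_N(X,Y)=\kappa_M(X,Y)$.
\end{theorem}

One would like to preserve the cardinal $\lambda_M(X,Y)$ itself. For this, sizes of bases have to be meaningful. Call a matroid \emph{balanced} if $|B_1\sm B_2|=|B_2\sm B_1|$ for any two bases $B_1,B_2$. By a theorem of Higgs~\cite{Higgs}, every matroid is balanced if the generalised continuum hypothesis holds. Bowler and Geschke~\cite{BG} showed that this conclusion is not provable in ZFC.

Two large classes are balanced in ZFC, as we shall see in Section~\ref{sec:defs}. A matroid is \emph{tame} if every circuit meets every co-circuit in a finite set~\cite{BC}. It is \emph{nearly finitary} if every set that contains no finite circuit has a co-finite independent subset~\cite{ACF}. Our main result is the following.

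\begin{theorem}\label{thm:main}
Let $X,Y$ be disjoint sets of elements of a balanced matroid $M$. Then
\[
\lambda_M(X,Y)=\sup\{\lambda_N(X,Y): N\text{ a minor of $M$ with ground set }X\cup Y\}.
\]
The supremum is attained in each of the following cases:
\begin{enumerate}[\rm (i)]
\item $\lambda_M(X,Y)$ is finite or has uncountable cofinality;
\item $M$ is tame and $\lambda_M(X,Y)\neq\aleph_0$;
\item $M$ or its dual is nearly finitary.
\end{enumerate}
\end{theorem}

Case~(iii) contains Theorem~\ref{thm:BW}. The formula shows that, in a balanced matroid, the conclusion of Theorem~\ref{thm:BW} holds whenever $\lambda_M(X,Y)\neq\aleph_0$. We do not settle the conjecture of Bruhn and Wollan: if $\lambda_M(X,Y)=\aleph_0$ and (iii) does not apply, we only obtain minors of arbitrarily large finite connectivity.

The proofs imitate the finite argument of pivoting along a shortest path in a fundamental graph, with infinite sets in the place of vertices. In Section~\ref{sec:matched} we say when two such sets are adjacent. This uses the exchange structure of a basis, which for finite matroids is a linking system or bimatroid in the sense of Schrijver~\cite{Schrijver} and Kung~\cite{Kung}. The use of pivots and of minors determined by a basis follows Geelen, Gerards and Kapoor~\cite{GGK}. In Section~\ref{sec:chains} we find a path of large sets from $X$ to $Y$, and we shorten it by finitely many changes of basis. In this way no limit of independent sets has to be taken.

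\section{Infinite matroids and their bases}\label{sec:defs}

We work in ZFC. For the matroid axioms, and for the basic properties of circuits, closure, minors and duality, we refer to~\cite{axioms}. In particular, every independent subset of a spanning set $Z$ extends to a basis inside $Z$. We write $M-D$ for deletion, $M/C$ for contraction, $M^*$ for the dual and $\sd$ for symmetric difference. The ground set of $M$ is always $E$. If a circuit $O$ is not contained in $K$, then $O\sm K$ is dependent in $M/K$. Circuits and co-circuits of a minor extend to circuits and co-circuits of $M$, so minors of tame matroids are tame.

\begin{lemma}[\cite{axioms}]\label{lem:diff}
If $B_1,B_2$ are bases of a matroid and $B_1\sm B_2$ is finite, then $B_2\sm B_1$ has the same size.
\end{lemma}

\begin{lemma}[Oxley~\cite{Oxley}]\label{lem:contr}
Let $I$ be a basis of $M|C$. A set $J\subseteq E\sm C$ is a basis of $M/C$ if and only if $I\cup J$ is a basis of $M$.
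\end{lemma}

It follows that all the bases of a given minor extend to bases of $M$ by adding one and the same set. Hence minors of balanced matroids are balanced, as are duals and direct sums. Comparing two bases of $M|\cl(Z)$, we see that
\begin{equation}\label{eq:rank}
\claim{if $M$ is balanced or $Z$ is finite, then every independent subset of $\cl(Z)$ has at most $|Z|$ elements.}
\end{equation}

For a basis $B$ of $M$ and a set $S\subseteq E$, let
\[
M_B[S]:=M/(B\sm S)-(E\sm(B\cup S)).
\]
The bases of this minor are the sets $I\subseteq S$ for which $I\cup(B\sm S)$ is a basis of $M$. Note that $M_B[S]=M_{B'}[S]$ if $B\sd B'\subseteq S$.

Higgs' theorem says that, under the generalised continuum hypothesis, any two bases of a matroid have the same cardinality. Applied to $M/(B_1\cap B_2)$, it shows that $M$ is balanced. We include a proof of the next lemma for completeness.

\begin{lemma}\label{lem:balanced}
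Tame matroids and nearly finitary matroids are balanced.
\end{lemma}
\begin{proof}
Let $B_1,B_2$ be bases of $M$. By Lemma~\ref{lem:diff} we may assume that both differences are infinite.

Let $M$ be tame, and consider $e\in B_2\sm B_1$. The fundamental circuit of $e$ with respect to $B_1$ contains some $b\in B_1\sm B_2$. Thus $e$ lies in the fundamental co-circuit of $b$ with respect to $B_1$. Dually, $e$ lies in the fundamental circuit, with respect to $B_2$, of some $b'\in B_1\sm B_2$. Each pair $(b,b')$ accounts for only finitely many $e$. So $|B_2\sm B_1|\leq|B_1\sm B_2|$, and equality follows by symmetry.

Let $M$ be nearly finitary. Its finite circuits are the circuits of a finitary matroid $M'$, see~\cite{ACF}. Extend $B_i$ to a basis $B_i'$ of $M'$. Some co-finite subset of $B_i'$ is a basis of $M$, so $B_i'\sm B_i$ is finite by Lemma~\ref{lem:diff}. As $M'$ is tame we have $|B_1'\sm B_2'|=|B_2'\sm B_1'|$, and the claim follows.
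\end{proof}

The next lemma is our substitute for taking unions of independent sets.

\begin{lemma}\label{lem:free}
Let $\mu$ be an infinite cardinal, and assume that $M$ is balanced or $\mu=\aleph_0$. If no term of a sequence $(e_\xi)_{\xi<\mu}$ lies in the closure of the earlier terms, then some $\mu$ of the terms form an independent set.
\end{lemma}
\begin{proof}
Let $\theta\leq\mu$ be an infinite regular cardinal. The indices of any basis of $M|\{e_\xi:\xi<\theta\}$ are unbounded in $\theta$, so this basis has size $\theta$. This settles the case that $\mu$ is regular. Otherwise $M$ is balanced and $\mu$ is the supremum of these $\theta$. Then a basis of $M|\{e_\xi:\xi<\mu\}$ has size $\mu$, by~\eqref{eq:rank}.
\end{proof}

\begin{lemma}\label{lem:tame}
Let $\theta$ be an uncountable regular cardinal, and let $M$ be a tame matroid with a basis of size less than $\theta$. Then every set $A\subseteq E$ of size $\theta$ has a subset of size $\theta$ and finite rank.
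\end{lemma}
\begin{proof}
We may assume that fewer than $\theta$ elements of $A$ are loops. Every non-loop lies in one of the fundamental co-circuits of the given basis. So, passing to a subset of size $\theta$, we may assume that $A$ is contained in a co-circuit. Then every circuit in $A$ is finite. Let $I$ be a basis of $M|A$. We have $|I|<\theta$ by Lemma~\ref{lem:balanced} and~\eqref{eq:rank}, and every element of $A$ is spanned by a finite subset of $I$. One such subset spans $\theta$ elements of $A$.
\end{proof}

\section{Infinite connectivity}\label{sec:conn}

We check that $\lambda$ behaves in balanced matroids as $\kappa$ does in all matroids. The first proof is the one given for $\kappa$ in~\cite{BW}.

\begin{lemma}\label{lem:surplus}
In a balanced matroid, every surplus set for a partition $(U,W)$ has cardinality $\lambda_M(U)$.
\end{lemma}
\begin{proof}
The surplus sets that belong to fixed $B_U$ and $B_W$ are the bases of the dual of $M|(B_U\cup B_W)$, so they have a common size. One of them, $F$ say, lies in $B_U$. By Lemma~\ref{lem:contr}, $F$ remains a surplus set when $B_W$ is replaced by another basis of $M|W$. So the common size does not depend on $B_W$, and by symmetry it does not depend on $B_U$.
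\end{proof}

\begin{lemma}\label{lem:twobases}
Let $M$ be balanced, and let $(U,W)$ be a partition of $E$. Then $\lambda_M(U)$ is the maximum of $|B_2\sm B_1|$ over all bases $B_1,B_2$ with $B_1\sm B_2\subseteq U$ and $B_2\sm B_1\subseteq W$. In an arbitrary matroid the same holds for $\kappa_M(U)$, if all infinite cardinals are read as $\infty$.
\end{lemma}
\begin{proof}
Given such $B_1,B_2$, extend $B_1\cap U$ to a basis $B_U$ of $M|U$, and $B_2\cap W$ to a basis $B_W$ of $M|W$. Since $B_1\cap W\subseteq B_2$, we have $B_1\subseteq B_U\cup B_W$. So $(B_U\cup B_W)\sm B_1$ is a surplus set, and it contains $B_2\sm B_1$.

Conversely, given $B_U$ and $B_W$, choose bases $B_1\supseteq B_U$ and $B_2\supseteq B_W$ of $M$ inside $B_U\cup B_W$. These are as in the statement, and $B_2\sm B_1$ is the surplus set $(B_U\cup B_W)\sm B_1$.
\end{proof}

Taking complements of the two bases, we get $\lambda_{M^*}=\lambda_M$ for balanced $M$. Moreover, two bases of a minor $N$ extend to bases of $M$ with the same differences. So for disjoint $X,Y\subseteq E(N)$ we have
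\begin{equation}\label{eq:mono}
\claim{$\kappa_N(X,Y)\leq\kappa_M(X,Y)$, and $\lambda_N(X,Y)\leq\lambda_M(X,Y)$ if $M$ is balanced.}
\end{equation}

Preserving $\lambda$ is a stronger demand than preserving $\kappa$, even in finitary matroids. Take the direct sum of $\aleph_1$ circuits $\{x_\alpha,y_\alpha,z_\alpha\}$, where $X$ consists of the $x_\alpha$ and $Y$ of the $y_\alpha$. Contracting $\aleph_0$ of the $z_\alpha$ and deleting the others preserves $\kappa(X,Y)$, but lowers $\lambda(X,Y)$ from $\aleph_1$ to $\aleph_0$.

\section{Matched sets and their properties}\label{sec:matched}

Let $B$ be a basis of a matroid $M$, and put $B^*:=E\sm B$. A set is \emph{one-sided} if it is contained in $B$ or in $B^*$. Two sets $P,Q$ are \emph{matched} (with respect to $B$) if one of them lies in $B$, the other lies in $B^*$, and $B\sd(P\cup Q)$ is a basis. Matched sets have the same size if $M$ is balanced or one of them is finite.

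For any $Q\subseteq E$ we define a matroid on $E$ by
\[
M^Q:=\big((M/(B\sm Q))\,|\,B^*\big)\oplus\big((M^*/(B^*\sm Q))\,|\,B\big).
\]
It is balanced if $M$ is. Its closure operator $\cl^Q$ satisfies
\begin{equation}\label{eq:cl}
\cl^Q(K)\cap B^*=\cl_M\big((K\sm B)\cup(B\sm Q)\big)\cap B^*.
\end{equation}
Replacing $(M,B)$ by $(M^*,B^*)$ changes neither $M^Q$ nor the matched pairs.

\begin{lemma}\label{lem:matched}
Let $P,Q,K\subseteq E$.
\begin{enumerate}[\rm (i)]
\item A one-sided set $P$ is independent in $M^Q$ if and only if it is matched with a subset of $Q$.
\item If $P$ and $Q$ are matched, then every subset of $P$ is matched with a subset of $Q$.
\item If $Q\subseteq Q'$, then $\cl^{Q'}(K)\subseteq\cl^Q(K)$.
\item If $P\subseteq Q$ is matched with a subset of $\cl^Q(K)$, then $P$ is matched with a subset of $K$.
\item Let $M$ be balanced or $K$ finite. If $e\notin\cl^Q(K)$, then $e\notin\cl^S(K)$ for some $S\subseteq Q$ with $|S|\leq|K|+1$.
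\end{enumerate}
\end{lemma}
\begin{proof}
(i) By duality, let $P\subseteq B^*$. Then $P$ is independent in $M^Q$ if and only if $P\cup(B\sm Q)$ is independent in $M$. This holds if and only if that set extends to a basis inside $B\cup P$, that is, to a basis $(B\sm Q')\cup P$ with $Q'\subseteq Q\cap B$.

(ii) follows from (i), and (iii) follows from~\eqref{eq:cl} and its dual.

(iv) By duality, let $P\subseteq B$, and let $P$ be matched with $P'\subseteq\cl^Q(K)\cap B^*$. By~\eqref{eq:cl}, the set $(K\sm B)\cup(B\sm P)$ spans $P'$. It therefore spans the basis $(B\sm P)\cup P'$. So $B\sm P$ extends to a basis by elements of $K\sm B$.

(v) By duality, let $e\in B^*$. In view of~\eqref{eq:cl} we may assume that $K\subseteq B^*$. Take a basis $I$ of $M^Q|K$. Then $I\cup\{e\}$ is independent in $M^Q$, and hence matched with some $S\subseteq Q$, where $|S|=|I|+1$. By (i), $I\cup\{e\}$ is independent in $M^S$. By (iii), $K\subseteq\cl^Q(I)\subseteq\cl^S(I)$. Thus $e\notin\cl^S(I)=\cl^S(K)$.
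\end{proof}

The connectivity of a partition can be seen from any basis.

\begin{lemma}\label{lem:anybasis}
For every partition $(U,W)$ of $E$ there are sets $P_1\subseteq W\sm B$ and $P_2\subseteq W\cap B$, each matched with a subset of $U$, such that $P_1\cup P_2$ is a surplus set for $(U,W)$.
\end{lemma}
\begin{proof}
Extend $B\cap U$ to a basis $B_U$ of $M|U$, and $B\cap W$ to a basis $B_W$ of $M|W$. The set $P_1:=B_W\sm B$ is independent in $M^U$, so it is matched with a subset of $U$. Likewise $R:=B_U\sm B$ is matched with a set $P_2\subseteq W\cap B$. Now $(B_U\cup B_W)\sm(P_1\cup P_2)=B\sd(R\cup P_2)$ is a basis.
\end{proof}

For the rest of this section and throughout the next, let $\mu$ be an infinite cardinal and assume that
\begin{equation}\label{eq:standing}
\text{\em $M$ is balanced or $\mu=\aleph_0$.}
\end{equation}
A set is \emph{large} if it has at least $\mu$ elements, and \emph{small} otherwise. By~\eqref{eq:standing}, a set that is matched with a large set is large. We call $P$ and $Q$ \emph{adjacent} (with respect to $B$) if a large subset of $P$ is matched with a subset of $Q$. This relation is symmetric.

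\begin{lemma}\label{lem:adj}
Let $P,Q\subseteq E$ be disjoint, and let $B'$ be a further basis.
\begin{enumerate}[\rm (i)]
\item $P$ and $Q$ are adjacent if and only if $\lambda_{M_B[P\cup Q]}(P,Q)\geq\mu$.
\item If $B\sd B'\subseteq P\cup Q$, then $P$ and $Q$ are adjacent with respect to $B$ if and only if they are adjacent with respect to $B'$.
\item If $P$ is adjacent to $Q=Q_1\cup Q_2$, then it is adjacent to $Q_1$ or to $Q_2$.
\item If $(B'\sm B)\cap P$ is large and $(B\sm B')\sm Q$ is small, then $P$ and $Q$ are adjacent with respect to $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Subsets of $S:=P\cup Q$ are matched in $M$ with respect to $B$ exactly when they are matched in $M_B[S]$ with respect to $B\cap S$. So (i) follows from Lemmas~\ref{lem:twobases} and~\ref{lem:anybasis}. Statement (ii) follows from (i), and (iii) from Lemma~\ref{lem:matched}~(ii).

For (iv), note that $B'\sm B$ and $B\sm B'$ are matched. Hence $(B'\sm B)\cap P$ is matched with a large set $R\subseteq B\sm B'$. Then $R\cap Q$ is large and matched with a subset of $P$.
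\end{proof}

\section{Chains}\label{sec:chains}

Let $X,Y\subseteq E$ be disjoint. By Lemma~\ref{lem:adj}~(i), our task is to find a basis with respect to which $X$ and $Y$ are adjacent.

A \emph{chain} with respect to $B$ is a finite sequence $A_0,\ldots,A_n$ of large sets in which any two consecutive sets are matched. It is an \emph{$X$--$Y$ chain} if $A_0\subseteq X$ and $A_n\subseteq Y$. Given a large subset of some $A_i$, Lemma~\ref{lem:matched}~(ii) yields subsets of all the other $A_j$ that form a chain with it. We refer to this as \emph{thinning} the chain.

\begin{lemma}\label{lem:shorten}
If there is an $X$--$Y$ chain with respect to some basis, then $X$ and $Y$ are adjacent with respect to some basis.
\end{lemma}
\begin{proof}
Choose a basis $B$ and an $X$--$Y$ chain $A_0,\ldots,A_n$ with respect to it so that $n$ is minimum. Then $n\geq1$, and we are done if $n=1$. Suppose that $n\geq2$.

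For $i<j$ the set $A_i\cap A_j$ is small. Otherwise we could thin $A_0,\ldots,A_i$ so that it ends in this set, thin $A_j,\ldots,A_n$ so that it begins with this set, and join the two to a shorter chain. In the same way we see that
\begin{equation}\label{eq:induced}
\text{\em $A_i$ and $A_j$ are not adjacent if $j\geq i+2$.}
\end{equation}
For $i=0,\ldots,n$ in turn, remove from $A_i$ its small intersection with the other sets and thin the chain accordingly. We may thus assume that the $A_i$ are pairwise disjoint.

Put $T:=A_0\cup A_1$, and consider the basis $B':=B\sd T$. We claim that
\begin{equation}\label{eq:pivot}
\claim{with respect to $B'$, every large set $P\subseteq A_j$ is adjacent to $A_{j-1}$ if $j\geq3$, and to $A_0$ if $j=2$.}
\end{equation}
Let $j\geq3$. With respect to $B$, the set $P$ is adjacent to $A_{j-1}\cup T$. It is not adjacent to $T$, by~\eqref{eq:induced} and Lemma~\ref{lem:adj}~(iii). Both statements remain true for $B'$, by Lemma~\ref{lem:adj}~(ii). So $P$ is adjacent to $A_{j-1}$ with respect to $B'$, by Lemma~\ref{lem:adj}~(iii).

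Let $j=2$. Then $P$ is adjacent to $T$ with respect to $B$, and hence with respect to $B'$. One of $P$ and $A_1$ lies in $B$ and the other avoids $B$. So either both lie in $B'$ or both avoid $B'$, and they are not adjacent with respect to $B'$. Therefore $P$ is adjacent to $A_0$. This proves~\eqref{eq:pivot}.

Now start with $A_n$ and use~\eqref{eq:pivot} to attach subsets of $A_{n-1},\ldots,A_2,A_0$, one after the other, each time thinning the part already built. The result is an $X$--$Y$ chain with respect to $B'$ that contradicts the choice of $n$.
\end{proof}

To find a chain, we fix a basis $B$ and run a breadth-first search from $Y$ in which everything spanned by a given set $K\subseteq E$ is ignored. Define
\[
Q_0(K):=Y\sm K\qquad\text{and}\qquad Q_{j+1}(K):=E\sm\cl^{Q_j(K)}(K).
\]
All these sets avoid $K$. Induction on $j$ and Lemma~\ref{lem:matched}~(iii) give
\begin{equation}\label{eq:antitone}
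Q_j(K')\subseteq Q_j(K)\quad\text{\em whenever }K\subseteq K'.
\end{equation}

\begin{lemma}\label{lem:search}
If there is an integer $n$ such that $Q_n(K)$ meets $X$ for every small set $K$, then there is an $X$--$Y$ chain with respect to $B$.
\end{lemma}
\begin{proof}
By recursion on $\alpha<\mu$ we define sets $S_\alpha^0,\ldots,S_\alpha^n$. Let $K_\alpha$ be the union of all $S_\beta^j$ with $\beta<\alpha$. We shall have $S_\alpha^j\subseteq Q_j(K_\alpha)$ and $|S_\alpha^j|\leq(|K_\alpha|+1)^{n-j}$. By induction, then, $K_\alpha$ is finite for finite $\alpha$ and has size at most $|\alpha|$ for infinite $\alpha$. In particular, $K_\alpha$ is small.

So we can pick $x_\alpha\in X\cap Q_n(K_\alpha)$ and put $S_\alpha^n:=\{x_\alpha\}$. Once $S_\alpha^{j+1}$ is defined, apply Lemma~\ref{lem:matched}~(v) to each of its elements, with $Q=Q_j(K_\alpha)$ and $K=K_\alpha$. Let $S_\alpha^j$ be the union of the sets obtained. It has the required size, and Lemma~\ref{lem:matched}~(iii) shows that
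\begin{equation}\label{eq:witness}
e\notin\cl^S(K_\alpha)\quad\text{\em whenever $e\in S_\alpha^{j+1}$ and $S\supseteq S_\alpha^j$.}
\end{equation}

For fixed $j$ the sets $S_\alpha^j$ are pairwise disjoint, since $S_\alpha^j$ avoids $K_\alpha$. A \emph{$j$-transversal} is a subset of their union that contains at most one element of each. We show that, for $j<n$,
\begin{equation}\label{eq:step}
\claim{for every large $(j+1)$-transversal $A$ there is a large $j$-transversal that is matched with a subset of $A$.}
\end{equation}
Write $A=\{e_\alpha:\alpha\in\Sigma\}$ with $e_\alpha\in S_\alpha^{j+1}$. Consider a small set $\Gamma\subseteq\mu$, and put $S:=\bigcup_{\alpha\notin\Gamma}S_\alpha^j$. The set $\Sigma\sm\Gamma$ has order type $\mu$. By~\eqref{eq:witness}, no term of $(e_\alpha)_{\alpha\in\Sigma\sm\Gamma}$ is spanned in $M^S$ by the earlier ones. Lemma~\ref{lem:free} yields a large subset of $A$ that is independent in $M^S$, and we may take it to be one-sided. It is matched with a large subset of $S$, which in turn is independent in $M^A$. By~\eqref{eq:rank}, no small set spans $S$ in $M^A$.

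This holds for every small $\Gamma$. Hence we can recursively choose elements $f_\xi$, for $\xi<\mu$, such that $f_\xi$ lies in a set $S_\alpha^j$ not used before and $f_\xi\notin\cl^A(\{f_\eta:\eta<\xi\})$. By Lemma~\ref{lem:free}, a large one-sided set of these elements is independent in $M^A$. It is a $j$-transversal that is matched with a subset of $A$, which proves~\eqref{eq:step}.

The set $\{x_\alpha:\alpha<\mu\}\subseteq X$ is a large $n$-transversal, and every $0$-transversal lies in $Y$. So $n$ applications of~\eqref{eq:step}, each followed by thinning, produce an $X$--$Y$ chain.
\end{proof}

If the search fails, it yields a separation.

\begin{lemma}\label{lem:sep}
Assume that there is no $X$--$Y$ chain with respect to $B$. Then there are a union $K$ of countably many small sets, a partition $(U,W)$ of $E$ with $X\subseteq U$ and $Y\subseteq W$, and a surplus set $F$ for $(U,W)$ such that $F\sm K$ is a union of countably many sets, each matched with a subset of $K$.
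\end{lemma}
\begin{proof}
By Lemma~\ref{lem:search}, for each $j$ there is a small set $K_j$ such that $Q_j(K_j)$ avoids $X$. Put $K:=\bigcup_jK_j$ and $W:=Y\cup\bigcup_jQ_j(K)$. By~\eqref{eq:antitone}, $X$ is contained in $U:=E\sm W$.

Let $F=P_1\cup P_2$ be as in Lemma~\ref{lem:anybasis}. Then $F\sm K$ is the union of the sets $P_i\cap Q_j(K)$. Each of these is matched with a subset of $U$, and
\[
U\subseteq E\sm Q_{j+1}(K)=\cl^{Q_j(K)}(K).
\]
By Lemma~\ref{lem:matched}~(iv), each of them is matched with a subset of $K$.
\end{proof}

\begin{lemma}\label{lem:cof}
Let $M$ be balanced, and let $\mu\leq\lambda_M(X,Y)$ have uncountable cofinality. Then there is an $X$--$Y$ chain with respect to every basis.
\end{lemma}
\begin{proof}
Otherwise take $K$ and $F$ from Lemma~\ref{lem:sep}. As $\mu$ has uncountable cofinality, $K$ is small. But then $\lambda_M(X,Y)\leq|F|\leq|K|+\aleph_0<\mu$.
\end{proof}

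\section{The linking theorem}

\newtheorem*{Restated}{Theorem~\ref{thm:main}}

We now turn to the main result, which reads as follows.

\begin{Restated}
Let $X,Y$ be disjoint sets of elements of a balanced matroid $M$. Then $\lambda_M(X,Y)$ is the supremum of $\lambda_N(X,Y)$ over the minors $N$ of $M$ with ground set $X\cup Y$. The supremum is attained if
{\rm (i)} $\lambda_M(X,Y)$ is finite or has uncountable cofinality, or
{\rm (ii)} $M$ is tame and $\lambda_M(X,Y)\neq\aleph_0$, or
{\rm (iii)} $M$ or its dual is nearly finitary.
\end{Restated}

Three more lemmas are needed, in each of which $X$ and $Y$ are disjoint subsets of $E$. The first reduces finite connectivity to Tutte's theorem by compactness.

\begin{lemma}\label{lem:finite}
Let $M$ be any matroid, and let $k\leq\kappa_M(X,Y)$ be finite. Then some minor $N$ with ground set $X\cup Y$ satisfies $\kappa_N(X,Y)\geq k$.
\end{lemma}
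\begin{proof}
Fix a basis $B$, and let $\mathcal U$ be the set of all $U$ with $X\subseteq U\subseteq E\sm Y$. Consider $U\in\mathcal U$. By Lemmas~\ref{lem:anybasis} and~\ref{lem:matched}~(ii) there are sets $P_1\subseteq B^*\sm U$ and $P_2\subseteq B\sm U$ with $|P_1|+|P_2|=k$ that are matched with sets $R_1\subseteq U\cap B$ and $R_2\subseteq U\sm B$, respectively. The union $S_U$ of these four sets is finite. We claim that
\begin{equation}\label{eq:local}
\claim{if $S\supseteq S_U$ is finite and $V\subseteq S$ satisfies $V\cap S_U=U\cap S_U$, then $\kappa_{M_B[S]}(V)\geq k$.}
\end{equation}
Indeed, $M_B[S]$ has rank $|B\cap S|$. In it, $(B\cap V)\cup R_2$ is an independent subset of $V$, and $((B\cap S)\sm V)\cup P_1$ is an independent subset of $S\sm V$. As $|R_2|+|P_1|=k$, the claim follows.

The set $\mathcal U$ is compact in the product topology of $\{0,1\}^E$. So finitely many of the open sets $\{U':U'\cap S_U=U\cap S_U\}$ cover it. Let $S$ be the union of the corresponding sets $S_U$. If $X\cap S\subseteq V\subseteq S\sm Y$, then $V\cup X\in\mathcal U$, so~\eqref{eq:local} applies to $V$. Thus $\kappa_{M_B[S]}(X\cap S,Y\cap S)\geq k$.

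By Theorem~\ref{thm:tutte}, this is still true in some minor $N'$ of $M_B[S]$ with ground set $(X\cup Y)\cap S$. Perform on $M$ those deletions and contractions leading to $N'$ that concern elements outside $X\cup Y$. The resulting matroid $N$ has $N'$ as a minor, so $\kappa_N(X,Y)\geq k$ by~\eqref{eq:mono}.
\end{proof}

For cardinals of countable cofinality, infinitely many chains have to be combined. In a tame matroid we can arrange that they hardly interact.

\begin{lemma}\label{lem:singular}
Let $M$ be tame, and let $\mu=\lambda_M(X,Y)$ be uncountable and of countable cofinality. Then some minor $N$ with ground set $X\cup Y$ satisfies $\lambda_N(X,Y)\geq\mu$.
\end{lemma}
\begin{proof}
Fix a basis $B$ and uncountable regular cardinals $\mu_0<\mu_1<\ldots$ with supremum $\mu$. We construct disjoint sets $S_n$ of size $\mu_n$ recursively.

Let $Q:=\bigcup_{m<n}S_m$, so that $|Q|<\mu_n$. Lemma~\ref{lem:cof} and thinning give an $X$--$Y$ chain with respect to $B$ whose sets have size $\mu_n$. The matroids $M/(B\sm Q)$ and $M^*/(B^*\sm Q)$ are tame and have bases contained in $Q$. So, by Lemma~\ref{lem:tame}, every one-sided set of size $\mu_n$ has a subset of size $\mu_n$ that avoids $Q$ and has finite rank in $M^Q$. Apply this to the sets of the chain one after the other, thinning each time. Let $S_n$ be the union of the resulting chain.

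The set $S_n$ has finite rank in $M^Q$. Hence, for $m\neq n$, a subset of $S_m$ can be matched with a subset of $S_n$ only if both are finite. Put $S:=\bigcup_nS_n$ and $L:=M_B[S]$. Lemma~\ref{lem:anybasis}, applied in $L$ to the partition $(S_n,S\sm S_n)$, shows that
\begin{equation}\label{eq:weak}
\lambda_L(S_n)\leq\aleph_0\quad\text{\em for all $n$.}
\end{equation}

Next we prove that
\begin{equation}\label{eq:near}
\claim{if $I_n$ is a basis of $M_B[S_n]$ for each $n$, then $I:=\bigcup_nI_n$ has countable symmetric difference with some basis of $L$.}
\end{equation}
The set $I_n\cup((B\cap S)\sm S_n)$ is a basis of $L$. Extend its two parts to a basis $I_n^+$ of $L|S_n$ and to a basis of $L-S_n$. The added elements form a surplus set, so $I_n^+\sm I_n$ is countable by~\eqref{eq:weak} and Lemma~\ref{lem:surplus}. Thus $I^+:=\bigcup_nI_n^+$ spans $L$, and $I^+\sm I$ is countable. Since $\lambda_{L^*}=\lambda_L$, the same argument applies to $L^*$ and the sets $S_n\sm I_n$. It gives an independent set $I^-\subseteq I$ of $L$ with $I\sm I^-$ countable. Any basis between $I^-$ and $I^+$ proves~\eqref{eq:near}.

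Finally, apply Lemma~\ref{lem:shorten} in $M_B[S_n]$, with the cardinal $\mu_n$, to the chain that forms $S_n$. We obtain bases $I_n,J_n$ of $M_B[S_n]$ such that $J_n\sm I_n\subseteq X$ and $I_n\sm J_n\subseteq Y$, both of size $\mu_n$. Apply~\eqref{eq:near} to the $I_n$ and to the $J_n$, and add $B\sm S$. This gives bases $B_1,B_2$ of $M$ such that $(B_2\sm B_1)\cap X$ has size $\mu$ and $(B_1\sm B_2)\sm Y$ is countable. By Lemma~\ref{lem:adj}~(iv) and~(i), $N:=M_{B_1}[X\cup Y]$ is as required.
\end{proof}

Tameness entered only through Lemmas~\ref{lem:balanced} and~\ref{lem:tame}. We have not been able to do without the second of these.

\begin{problem}
Is the supremum in Theorem~\ref{thm:main} attained in every balanced matroid with $\lambda_M(X,Y)=\aleph_\omega$?
\end{problem}

The last lemma continues transfinitely the choice of circuits in successive contractions that Bruhn and Wollan use for infinite connectivity.

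\begin{lemma}\label{lem:nearly}
Let $M$ be nearly finitary, and let $\mu=\lambda_M(X,Y)$ be infinite. Then some minor $N$ with ground set $X\cup Y$ satisfies $\lambda_N(X,Y)\geq\mu$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:circuit}
\text{\em if $|K|<\mu$, then some finite circuit of $M/K$ meets both $X$ and $Y$.}
\end{equation}
Suppose not. Being equal or lying in a common finite circuit is an equivalence relation on the elements of $M/K$, as one sees by restricting to the union of two finite circuits. Let $U'$ be the union of the classes that meet $X$, and let $W'$ be the union of the other classes. Then $U:=U'\cup(K\cap X)$ contains $X$, and $W:=E\sm U$ contains $Y$.

Choose bases $I_U$ of $(M/K)|U'$ and $I_W$ of $(M/K)|W'$. Their union contains no finite circuit of $M/K$, and hence none of $M$. So it has a co-finite subset that is independent in $M$. Extend $I_U$ and $I_W$ to bases $B_U$ of $M|U$ and $B_W$ of $M|W$. In $M/I_U$, the set $B_U\sm I_U$ is independent and spanned by $K$. Thus it has at most $|K|$ elements by~\eqref{eq:rank}, and the same holds for $B_W\sm I_W$. It follows that $(U,W)$ has a surplus set of size less than $\mu$. This contradiction proves~\eqref{eq:circuit}.

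For $\alpha<\mu$ we can therefore choose a finite circuit $O_\alpha$ of $M/K_\alpha$, where $K_\alpha:=\bigcup_{\beta<\alpha}O_\beta$, together with elements $x_\alpha\in O_\alpha\cap X$ and $y_\alpha\in O_\alpha\cap Y$. Put
\[
K:=\bigcup_{\alpha<\mu}O_\alpha,\qquad I:=K\sm\{x_\alpha:\alpha<\mu\},\qquad J:=K\sm\{y_\alpha:\alpha<\mu\}.
\]
By induction on $\alpha$, the set $I$ spans every $O_\alpha$. Moreover, $I$ contains no finite circuit $O$ of $M$. Indeed, if $\alpha$ were largest with $O\cap O_\alpha\neq\emptyset$, then $O\cap O_\alpha$ would be dependent in $M/K_\alpha$, although it is a proper subset of $O_\alpha$.

So some co-finite subset of $I$ is a basis of $M|K$, and the same is true of $J$. Adding a fixed basis of $M/K$ to both, we get bases $B_1,B_2$ of $M$. Now $B_2\sm B_1$ contains all but finitely many $x_\alpha$, and $(B_1\sm B_2)\sm Y$ is finite. Lemma~\ref{lem:adj}~(iv) and~(i) complete the proof.
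\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:mono}, the supremum is at most $\lambda_M(X,Y)$. Let $\mu\leq\lambda_M(X,Y)$ be finite or of uncountable cofinality. Then some minor $N$ with ground set $X\cup Y$ has $\lambda_N(X,Y)\geq\mu$. For finite $\mu$ this is Lemma~\ref{lem:finite}. Otherwise it follows from Lemmas~\ref{lem:cof}, \ref{lem:shorten} and~\ref{lem:adj}~(i).

This proves (i). It also proves the formula, because every cardinal of countable cofinality is the supremum of the successor cardinals below it. Case (ii) follows from (i) and Lemma~\ref{lem:singular}. Case (iii) follows from (i) and Lemma~\ref{lem:nearly}, since $\lambda$ is invariant under duality.
\end{proof}

It remains to treat matroids that may not be balanced. The counting of nested sets below goes back to Higgs~\cite{Higgs}.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
If $\lambda_M(X,Y)$ is finite, we are done by Lemma~\ref{lem:finite} and~\eqref{eq:mono}. So let $\lambda_M(X,Y)\geq2^{\aleph_0}$, and fix a basis $B$. We claim that
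\begin{equation}\label{eq:higgs}
\text{\em a set $P$ that is matched with a countable set $Z$ has size less than $2^{\aleph_0}$.}
\end{equation}
Every subset of $P$ is matched with a subset of $Z$. Two sets $P'\subsetneq P''$ cannot be matched with the same set, as no basis properly contains another. So every nested family of subsets of $P$ has at most $2^{\aleph_0}$ members.

On the other hand, a set of infinite size $\nu$ has a nested family of more than $\nu$ subsets. To recall this classical fact, let $\theta$ be the least cardinal with $2^\theta>\nu$. There are at most $\nu$ binary sequences of length less than $\theta$. To each binary sequence $f$ of length $\theta$, assign the set of those shorter sequences that are lexicographically at most the initial segment of $f$ of the same length. These $2^\theta$ sets are distinct and nested. This proves~\eqref{eq:higgs}.

Now take $\mu=\aleph_0$, so that~\eqref{eq:standing} holds. Suppose there is no $X$--$Y$ chain with respect to $B$. Then the set $K$ of Lemma~\ref{lem:sep} is countable. By~\eqref{eq:higgs}, the surplus set $F$ of that lemma is a countable union of sets of size less than $2^{\aleph_0}$. As $2^{\aleph_0}$ has uncountable cofinality, we get $\lambda_M(X,Y)\leq|F|<2^{\aleph_0}$, a contradiction.

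Hence there is an $X$--$Y$ chain. By Lemmas~\ref{lem:shorten} and~\ref{lem:adj}~(i), some minor $N$ with ground set $X\cup Y$ has $\kappa_N(X,Y)=\infty=\kappa_M(X,Y)$.
\end{proof}

\end{document}
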